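\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\qcinfty}{{\mathrm{qc},\infty}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand\res{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt \vrule height .5pt width 6pt depth 0pt}}\nolimits}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof for vectorial cohesive models]{A Short Proof of the Phase-Field Approximation of Vectorial Cohesive Models}
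\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Colasanto's $\Gamma$-convergence theorem for anisotropic, vector-valued phase-field models of cohesive fracture, under its original hypotheses. The diffuse part of the lower bound comes from one pointwise inequality, obtained by multiplying a logarithmic truncation of the displacement by a cut-off of the phase field. The upper bound comes from a finite covering of the jump set and an explicit recovery sequence. Apart from textbook facts, the only result used is the classical relaxation theorem for integrals with linear growth.
\end{abstract}
\maketitle

\section{Introduction}

In a cohesive model of fracture the cost of a crack depends on its opening: it is linear for small openings and bounded for large ones. As in the brittle case, one would like to replace such a free-discontinuity energy by elliptic functionals of Ambrosio--Tortorelli type \cite{AT90}, and to justify the replacement by $\Gamma$-convergence \cite{DM93}.

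For approximating energies that are quadratic in the deformation gradient, this was achieved by Conti, Focardi and Iurlano, first for scalar displacements \cite{CFI16} and then for vector-valued ones \cite{CFI24}. A much wider class of scalar models was treated in \cite{ACF}. Recently Colasanto \cite{Col26} combined the two extensions. He considered the functionals
\[
 \Fm_\eps(u,v)=\int_\Omega\Big(\varphi(\eps f^2(v))\,\Phi(\nabla u)+\frac{\omega(1-v)}{4\eps}+\eps\gamma(\nabla v)^2\Big)\diff x,
\]
where $\Phi$ has quadratic growth and $\gamma$ is a norm, and showed that in the linear cohesive regime their $\Gamma$-limit is
\[
 \Fm_\varsigma(u,1)=\int_\Omega h_\varsigma^\qc(\nabla u)\diff x+\int_\Omega h_\varsigma^\qcinfty(\diff D^cu)+\int_{J_u}g([u],\nu_u)\diff\Hm^{n-1},\qquad u\in(GBV(\Omega))^N.
\]

The proof in \cite{Col26} follows the scheme of \cite{CFI24}. For the diffuse lower bound, $u$ is cut along a level set of $v$, and a dedicated semicontinuity theorem for $SBV$ energies \cite[Proposition~4.2]{CFI24} is applied to the result. The upper bound is indirect. It passes through a fundamental estimate, compactness for localized $\Gamma$-limits, their measure property, two coercive perturbations, and the integral representation theorem of \cite{BFM98}. Both halves use De Giorgi's averaging method repeatedly, and both rely on a long preliminary study of $g$.

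The aim of this paper is to prove the same theorem without these tools. The proof rests on three observations.

The first is that the truncation $T(y)=\beta(\log|y|)\,y$, with $\beta$ slowly varying, has a differential close to a multiple of the identity. Since $\Phi$ is asymptotically homogeneous, composition with $T$ can be estimated \emph{pointwise}, and no averaging is needed (Lemma~\ref{l:trunc}).

The second is that this truncation works equally well at small scales. If $T$ has small range and $\theta$ is a cut-off near $1$, then $w=\theta(v)\,T(u-y)$ is a Sobolev function, and $h_\varsigma^\qc(\nabla w)$ is bounded by the phase-field energy density with a nearly sharp constant. Classical lower semicontinuity then gives the bulk and the Cantor estimates together, directly in $GBV$ (Proposition~\ref{p:diffuse}).

The third is that, for the upper bound, it is enough to treat a smooth function plus finitely many planar jumps multiplied by cut-offs. For such a function a recovery sequence can be written down (Proposition~\ref{p:recovery}), and the only information needed about $g$ is the existence of an almost optimal periodic profile (Proposition~\ref{p:profile}).

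Several ingredients come from earlier work. The surface lower bound, based on blow-up and on capping $v$ slightly below $1$, is that of \cite{CFI24,ACF,Col26}; we only carry it out in $GBV$ rather than in $BV$. The idea of discarding the region where $v$ is far from $1$ is taken from the same papers and from \cite{CFI16}. Proposition~\ref{p:profile} is a variant of the large-cell formula of \cite{CFI24,Col26}, with a shorter proof. Logarithmic cut-offs are a standard device, and truncation around an approximate value of $u$ is used by Fonseca and M\"uller \cite{FM93}. Explicit recovery sequences made of rescaled profiles appear, for superlinear models, in \cite{CFI25}, where they are combined with the density theorem of \cite{CFI23}. We use instead a Vitali covering, in the spirit of the argument underlying \cite{BFM98}. The other results of \cite{Col26}, such as the one-dimensional reduction of $g$ and the reconstruction of cohesive laws, are neither used nor reproved here.

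\section{Setting and statement of results}\label{sec:setting}

We fix integers $n\ge2$, $N\ge1$ and a bounded Lipschitz domain $\Omega\subset\R^n$. For $\nu\in\Sf^{n-1}$ and $\zeta\in\R^N$ we put $\Pi_\nu:=\nu^\perp$ and $u_{\zeta,\nu}:=\zeta\mathbf 1_{\{x\cdot\nu\ge0\}}$. We let $Q^\nu$ be an open unit cube centred at $0$ with a face orthogonal to $\nu$, and $Q^\nu_r:=rQ^\nu$. The positive constants $c,C$ depend only on the data and may change from line to line. The letter $\eta$ denotes a number in $(0,1)$, and $C_\eta$ may depend on it as well.

We recall some facts from \cite[Chapters 2--4]{AFP}. A function $u$ belongs to $(GBV(\Omega))^N$ if its componentwise truncations $u^M$ at the levels $\pm M$, $M\in\N$, are in $BV_{\rm loc}(\Omega,\R^N)$. Let $C_u$ be the Borel set of points where $u$ has an approximate limit $\tilde u\in\R^N$, in the sense of convergence in measure. On $\{\tilde u\in(-M,M)^N\}$ one sets $\nabla u:=\nabla u^M$ and $D^cu:=D^cu^M$. This defines a Borel measure $|D^cu|$ concentrated on $C_u$, together with the density $\diff D^cu/\diff|D^cu|$.

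The jump set $J_u:=\bigcup_MJ_{u^M}$ is countably $\Hm^{n-1}$-rectifiable and disjoint from $C_u$. We orient it by a Borel normal $\nu_u$. The traces $u^\pm:=\lim_M(u^M)^\pm\in[-\infty,\infty]^N$ exist $\Hm^{n-1}$-a.e.\ on $J_u$. We denote by $J_u^\infty$ the part of $J_u$ where one of them is not in $\R^N$, and elsewhere we put $[u]:=u^+-u^-$. If $T\in C^1_c(\R^N,\R^N)$, then $T(u)=T(u^M)$ for large $M$, so the chain rule \cite[Theorem~3.96]{AFP} gives
\begin{equation}\label{e:chain}
 D(T(u))=\nabla T(u)\nabla u\,\Lm^n+\nabla T(\tilde u)D^cu+\big(T(u^+)-T(u^-)\big)\otimes\nu_u\,\Hm^{n-1}\res J_u,
\end{equation}
where $T:=0$ at infinity.

Finally, let $\mu$ be a finite positive measure on $\Omega$, and let $\vartheta$ be the density of its absolutely continuous part with respect to the $\sigma$-finite measure $\Hm^{n-1}\res J_u$. Besicovitch's differentiation theorem, applied on countably many $C^1$ hypersurfaces that cover almost all of $J_u$, shows that
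\begin{equation}\label{e:density}
 \lim_{r\to0}r^{1-n}\mu(x+rK)=\vartheta(x)\,\Hm^{n-1}(K\cap\Pi_{\nu_u(x)})\qquad\text{for $\Hm^{n-1}$-a.e.\ }x\in J_u,
\end{equation}
whenever $K$ is an open or closed ball centred at $0$, or the closure of $Q^{\nu_u(x)}$.

\subsection{The phase-field energies}
The hypotheses are those of \cite{Col26}.
\begin{itemize}
\item[(H1)] $f(t):=(l(t)/Q(1-t))^{1/2}$ for $t\in[0,1)$, where $l,Q\colon[0,1]\to[0,\infty)$ are continuous and vanish exactly at $0$, and $l(1)=1$. The function $Q$ is nondecreasing near $0$, and $f$ is nondecreasing near $0$ and near $1$.
\item[(H2)] $\omega\colon[0,1]\to[0,\infty)$ is continuous, nondecreasing and vanishes exactly at $0$, and the limit $\varsigma:=\lim_{t\downarrow0}(\omega(t)/Q(t))^{1/2}$ exists.
\item[(H3)] $\varphi\colon[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, with limit $\varphi(\infty)\in(0,\infty)$ at infinity.
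\item[(H4)] $\varphi$ vanishes exactly at $0$, where it has a right derivative $\varphi'(0)\in(0,\infty)$.
\item[(H5)] $\Phi\colon\R^{N\times n}\to[0,\infty)$ is continuous, $c|\xi|^2-C\le\Phi(\xi)\le C(1+|\xi|^2)$, and $t^{-2}\Phi(t\xi)$ converges to a limit $\Phi_\infty(\xi)$ as $t\to\infty$, uniformly for $|\xi|=1$.
\item[(H6)] $\gamma$ is a norm on $\R^n$.
\end{itemize}
We set $f(1):=\infty$ and $0\cdot\infty:=0$. For an $H^1$ pair $(u,v)$ with values in $\R^N\times[0,1]$ we introduce the densities
\begin{gather*}
 m_\eps(v):=\frac{\omega(1-v)}{4\eps}+\eps\gamma(\nabla v)^2,\\
 e_\eps(u,v):=\varphi(\eps f^2(v))\Phi(\nabla u)+m_\eps(v),\qquad
 e^\infty_\eps(u,v):=\varphi'(0)\,\eps f^2(v)\Phi_\infty(\nabla u)+m_\eps(v).
\end{gather*}
We put $\Fm_\eps(u,v):=\int_\Omega e_\eps(u,v)\diff x$ and $\Fm_\eps^\infty(u,v;A):=\int_Ae^\infty_\eps(u,v)\diff x$ on such pairs, and extend both functionals by $\infty$ to the rest of $L^1$. A change of variables gives
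\begin{equation}\label{e:scaling}
 \Fm^\infty_{\eps/r}\big(u(x+r\,\cdot),v(x+r\,\cdot);A\big)=r^{1-n}\Fm_\eps^\infty(u,v;x+rA).
\end{equation}

The bulk density $h=h_\varsigma$ is
\[
 h(\xi):=\kappa(\Phi(\xi)),\qquad \kappa(s):=\inf_{\tau\ge0}\Big\{\varphi\Big(\frac1\tau\Big)s+\frac{\varsigma^2}4\tau\Big\}.
\]
Its quasiconvex envelope is $h^\qc$, and $h^\qcinfty(\xi):=\limsup_{t\to\infty}h^\qc(t\xi)/t$. The surface density is
\begin{equation}\label{e:g}
 g(\zeta,\nu):=\inf\Big\{\liminf_{j\to\infty}\Fm^\infty_{\eps_j}(u_j,v_j;Q^\nu):\ \eps_j\downarrow0,\ (u_j,v_j)\to(u_{\zeta,\nu},1)\text{ in }L^1(Q^\nu,\R^{N+1})\Big\}.
\end{equation}
For $u\in(GBV(\Omega))^N$ and a Borel set $B\subset\Omega$, the diffuse energy is
\[
 \Dm(u;B):=\int_Bh^\qc(\nabla u)\diff x+\int_Bh^\qcinfty\Big(\frac{\diff D^cu}{\diff|D^cu|}\Big)\diff|D^cu|.
\]
The limit functional is defined on $L^1(\Omega,\R^{N+1})$ by
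\[
 \Fm_\varsigma(u,v):=\Dm(u;\Omega)+\int_{J_u}g([u],\nu_u)\diff\Hm^{n-1}\qquad\text{if $u\in(GBV(\Omega))^N$ and $v=1$ a.e.,}
\]
and by $\infty$ otherwise. On $J_u^\infty$, where $[u]$ has no meaning, we give the integrand any fixed value in $(0,\infty]$. The choice does not matter, since the proof shows that $\Hm^{n-1}(J_u^\infty)=0$ whenever $\Fm_\varsigma(u,1)<\infty$ (compare \cite{AlF02,DMT22}).

We can now state the result, which is \cite[Theorem~2.1]{Col26}.

\begin{theorem}\label{t:main}
If \textup{(H1)--(H6)} hold and $\varsigma\in(0,\infty)$, then $\Fm_\eps$ $\Gamma$-converges to $\Fm_\varsigma$ in $L^1(\Omega,\R^{N+1})$ as $\eps\downarrow0$.
\end{theorem}

These hypotheses are in force from now on.

\subsection{Some technical results}
We begin with immediate consequences of the hypotheses. By (H5), $\Phi_\infty$ is continuous, positively $2$-homogeneous and comparable to $|\xi|^2$, and $\Phi/\Phi_\infty\to1$ at infinity. Hence
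\begin{gather}
 \Phi\le(1+\eta)\Phi_\infty+C_\eta,\qquad\Phi_\infty\le(1+\eta)\Phi+C_\eta,\label{e:Phi}\\
 \Phi_\infty(\xi+\xi')\le(1+\eta)\Phi_\infty(\xi)+C_\eta|\xi'|^2.\label{e:perturb}
\end{gather}
For \eqref{e:perturb}, use uniform continuity near the unit sphere when $|\xi'|/|\xi|$ is small, and the growth bound otherwise.

By (H3) and (H4), $c(1\wedge t)\le\varphi(t)\le C(1\wedge t)$, and therefore $c(s\wedge\sqrt s)\le\kappa(s)\le C\sqrt s$. As an infimum of affine functions with slopes in $[0,\varphi(\infty)]$, the function $\kappa$ is concave, nondecreasing and Lipschitz. Thus $h$ is continuous and
\begin{equation}\label{e:growth}
 (c|\xi|-C)\vee0\le h^\qc(\xi)\le h(\xi)\le C(1+|\xi|),\qquad c|\xi|\le h^\qcinfty(\xi)\le C|\xi|.
\end{equation}
Being quasiconvex with linear growth, $h^\qc$ is globally Lipschitz \cite[Proposition~2.32 and Theorem~5.3]{Dac08}. Finally, by the locality of gradients and the monotonicity of $\omega$,
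\begin{equation}\label{e:lattice}
 m_\eps(v\wedge v')\le m_\eps(v)+m_\eps(v'),\qquad m_\eps(v\vee v')\le m_\eps(v)+\eps\gamma(\nabla v')^2.
\end{equation}

The first lemma takes the place of De Giorgi's averaging in the target.

\begin{lemma}\label{l:trunc}
For every $\eta$ there is a $2$-Lipschitz map $T\in C^1_c(\R^N,\R^N)$, with $|T(y)|\le|y|$ and with $T(y)=y$ for $|y|\le1$, such that every matrix $\Theta=t\nabla T(y)$, $t\in[0,1]$, $y\in\R^N$, satisfies
\begin{equation}\label{e:trunc}
 \Phi_\infty(\Theta\xi)\le(1+\eta)\Phi_\infty(\xi),\qquad h(\Theta\xi)\le(1+\eta)h(\xi)+C_\eta\qquad\text{for all }\xi\in\R^{N\times n}.
\end{equation}
\end{lemma}

\begin{proof}
Given $\sigma\in(0,1)$, take $\beta\in C^1(\R,[0,1])$ with $\beta=1$ on $(-\infty,0]$, $\beta=0$ near $+\infty$ and $|\beta'|\le\sigma$. Put $T(y):=\beta(\log|y|)\,y$, so that
\[
 \nabla T(y)=\beta(\log|y|)\,\mathrm{Id}+\beta'(\log|y|)\frac{y\otimes y}{|y|^2}.
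\]
Then $\Theta\xi=s\xi+\xi'$ with $s\in[0,1]$ and $|\xi'|\le\sigma|\xi|$. Define $\delta>0$ by $(1+\delta)^4=1+\eta$. If $\sigma$ is small, \eqref{e:perturb} gives
\[
 \Phi_\infty(\Theta\xi)\le(1+\delta)s^2\Phi_\infty(\xi)+C_\delta\sigma^2|\xi|^2\le(1+\delta)^2\Phi_\infty(\xi).
\]
By \eqref{e:Phi} we also get $\Phi(\Theta\xi)\le(1+\eta)\Phi(\xi)+C_\eta$. Now apply $\kappa$, which is nondecreasing and Lipschitz and, by concavity, satisfies $\kappa((1+\eta)s)\le(1+\eta)\kappa(s)$.
\end{proof}

For $R>0$ we write $T_R(y):=R\,T(y/R)$. This map is the identity on $\{|y|\le R\}$, is bounded by $C_\eta R$, and satisfies \eqref{e:trunc} with the same constants. We shall use both large and small values of $R$.

The next two lemmas concern the phase field. They rest on the limit
\begin{equation}\label{e:sigma}
 f^2(t)\,\omega(1-t)\to\varsigma^2\qquad\text{as }t\uparrow1,
\end{equation}
which follows from (H1) and (H2). Since $f(0)=0$ and $f(t)\to\infty$ as $t\uparrow1$, for all $\eps,\tau>0$ we may fix $\lambda_\eps(\tau)\in(0,1)$ with $\eps f^2(\lambda_\eps(\tau))=1/\tau$. For fixed $\tau$, \eqref{e:sigma} gives
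\begin{equation}\label{e:lambda}
 \lambda_\eps(\tau)\to1,\qquad\frac{\omega(1-\lambda_\eps(\tau))}{4\eps}\to\frac{\varsigma^2}4\tau\qquad\text{as }\eps\to0.
\end{equation}

\begin{lemma}\label{l:cap}
We have $f(s)\le Cf(t)$ for $s\le t$, and there is $t_0<1$ such that $f(s\wedge t)=f(s)\wedge f(t)$ whenever $t\ge t_0$. If $\tau>0$ is fixed and $\eps$ is small, then for every $v$ the function $\hat v:=v\wedge\lambda_\eps(\tau)$ satisfies
\begin{equation}\label{e:cap}
 \eps f^2(\hat v)=\eps f^2(v)\wedge\tau^{-1},\qquad m_\eps(\hat v)\le m_\eps(v)+\varsigma^2\tau.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be nondecreasing on $[0,r_1]$ and on $[r_2,1]$, where $0<r_1<r_2<1$. If $s\le t$ do not lie together in one of these intervals, then $f(s)\le\max_{[0,r_2]}f\le C\inf_{[r_1,1]}f\le Cf(t)$. For the second claim take $t_0\in[r_2,1)$ with $f(t_0)\ge\max_{[0,r_2]}f$. Then \eqref{e:cap} follows from \eqref{e:lattice} and \eqref{e:lambda}.
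\end{proof}

\begin{lemma}\label{l:theta}
For every $\eta$ there is $\theta\in C^1([0,1],[0,1])$, equal to $1$ near $1$, such that for all $\eps>0$ and all $H^1$ pairs $(u,v)$ the following inequalities hold a.e.:
\begin{gather}
 |\nabla(\theta(v))|\le C_\eta m_\eps(v),\label{e:theta1}\\
 h(\nabla u)\le(1+\eta)e_\eps(u,v)\quad\text{and}\quad|\nabla u|\le Ce_\eps^\infty(u,v)\qquad\text{on }\{\theta(v)>0\}.\label{e:theta2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{e:sigma} there is $t_1\in(0,1)$ with $(1+\eta)f^2(t)\omega(1-t)\ge\varsigma^2$ on $[t_1,1)$. Choose $\theta$ equal to $0$ on $[0,t_1]$ and to $1$ near $1$. Young's inequality gives $m_\eps(v)\ge\omega(1-v)^{1/2}\gamma(\nabla v)$, and $\omega(1-\cdot)$ is bounded away from $0$ on $\supp\theta'$. This proves \eqref{e:theta1}.

Where $v>t_1$, the number $\tau:=1/(\eps f^2(v))$ satisfies $\varsigma^2\tau\le(1+\eta)\omega(1-v)/\eps$. Inserting it in the definition of $\kappa$ gives the first inequality in \eqref{e:theta2}. The second is trivial where $v=1$, and elsewhere it follows from $e^\infty_\eps(u,v)\ge cf(v)\omega(1-v)^{1/2}|\nabla u|$.
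\end{proof}

We close the section with the relaxation theorem. It involves no phase field, and it holds for any continuous $h\ge0$ with $c|\xi|-C\le h(\xi)\le C(1+|\xi|)$.

\begin{theorem}\label{t:relax}
For $w\in BV(\Omega,\R^N)$ define the measure
\[
 \Lambda_w:=h^\qc(\nabla w)\Lm^n+h^\qcinfty\Big(\frac{\diff D^sw}{\diff|D^sw|}\Big)|D^sw|.
\]
\begin{itemize}
\item[\textup{(i)}] If $w_j\in W^{1,1}(\Omega,\R^N)$ and $w_j\to w$ in $L^1$, then $\Lambda_w(A)\le\liminf_j\int_Ah^\qc(\nabla w_j)\diff x$ for every open $A\subset\Omega$.
\item[\textup{(ii)}] There are $w_j\in C^1(\overline\Omega,\R^N)$ with $w_j\to w$ in $L^1$ and $\int_\Omega h(\nabla w_j)\diff x\to\Lambda_w(\Omega)$.
\end{itemize}
\end{theorem}

With $h^\qc$ in place of $h$, this is the theorem of Ambrosio and Dal Maso \cite[Theorem~4.1]{ADM92}. One passes to $h$ in (ii) by relaxation in Sobolev spaces (\cite[Statement~III.7]{AF84}, \cite[Theorem~9.1]{Dac08}) and the density of $C^1(\overline\Omega)$ in $W^{1,1}(\Omega)$. The proof in \cite{Col26} uses both of these results as well.

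\section{Properties of the surface energy density}\label{sec:surface}

In this section we bound $g$, weaken the convergence in its definition, and show that it can be computed on periodic profiles. We shall use the one-dimensional pair
\[
 U^0_\eps(x):=\Big(0\vee\frac{x\cdot\nu}\eps\wedge1\Big)\zeta,\qquad V_\eps^0(x):=0\vee\Big(\frac{|x\cdot\nu|}\eps-1\Big)\wedge1.
\]
Since $V^0_\eps=0$ wherever $\nabla U_\eps^0\ne0$, we have
\begin{equation}\label{e:standard}
 e^\infty_\eps(U^0_\eps,V^0_\eps)=m_\eps(V_\eps^0)\le\frac C\eps\mathbf 1_{\{|x\cdot\nu|<2\eps\}}.
\end{equation}

\begin{lemma}\label{l:bounds}
For all $\zeta$ and $\nu$ we have $g(0,\nu)=0$ and $c(1\wedge|\zeta|)\le g(\zeta,\nu)\le C$.
\end{lemma}

\begin{proof}
The constant pair $(0,1)$ gives the first claim, and \eqref{e:standard} gives the upper bound. Let $(u_j,v_j)$ be $H^1$ pairs as in \eqref{e:g}, and take $\theta$ from Lemma~\ref{l:theta} with $\eta=1/2$. The functions $w_j:=\theta(v_j)(1\wedge|u_j|)$ satisfy $|\nabla w_j|\le Ce^\infty_{\eps_j}(u_j,v_j)$ and converge in $L^1(Q^\nu)$ to $(1\wedge|\zeta|)\mathbf 1_{\{x\cdot\nu>0\}}$. The lower bound follows from the lower semicontinuity of the total variation.
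\end{proof}

\subsection{Equivalent formulations of $g$}

\begin{lemma}\label{l:measure}
The value of \eqref{e:g} does not change if $L^1$ convergence is replaced by convergence in measure, or by $L^2$ convergence. Moreover, if $T$ is the map of Lemma~\ref{l:trunc}, then
\begin{equation}\label{e:gtrunc}
 g\big(T_R(a)-T_R(b),\nu\big)\le(1+\eta)g(a-b,\nu)\qquad\text{for all }a,b\in\R^N,\ R>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $(u_j,v_j)\to(u_{a-b,\nu},1)$ in measure, and put $u_j':=T_R(b+u_j)-T_R(b)$. The pairs $(u'_j,v_j)$ are uniformly bounded, so they converge to $(u_{T_R(a)-T_R(b),\nu},1)$ in $L^2$. By \eqref{e:trunc}, $e^\infty_{\eps_j}(u_j',v_j)\le(1+\eta)e^\infty_{\eps_j}(u_j,v_j)$. This proves \eqref{e:gtrunc}. Taking $b=0$, $R>|a|$ and letting $\eta\to0$ proves the first claim.
\end{proof}

Let $P$ be a cube of side $L$, centred at $0$, with a face orthogonal to $\nu$. We call $(U,V)\in H^1_{\rm loc}(\R^n,\R^N\times[0,1])$ a \emph{profile for $(\zeta,\nu)$}, with cell $P$, if it is invariant under translation by the edges of $P$ parallel to $\Pi_\nu$ and equals $(u_{\zeta,\nu},1)$ on $\{|x\cdot\nu|\ge L/2\}$. Its energy is
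\[
 \Em(U,V):=L^{1-n}\Fm_1^\infty(U,V;P).
\]
Let $K$ be $Q^\nu$ or a ball centred at $0$. Up to a null set, $K\cap\{|x\cdot\nu|<\eps L/2\}$ is covered by $(\Hm^{n-1}(K\cap\Pi_\nu)+o(1))(\eps L)^{1-n}$ periodic copies of $\eps P$. Hence every $G\ge0$ with the above periodicity satisfies
\begin{equation}\label{e:count}
 \frac1\eps\int_{K\cap\{|x\cdot\nu|<\eps L/2\}}G\Big(\frac x\eps\Big)\diff x\le\big(\Hm^{n-1}(K\cap\Pi_\nu)+o(1)\big)\,L^{1-n}\int_PG\diff y\qquad\text{as }\eps\to0,
\end{equation}
where $o(1)$ does not depend on $G$.

\begin{proposition}\label{p:profile}
The number $g(\zeta,\nu)$ is the infimum of $\Em(U,V)$ over all profiles for $(\zeta,\nu)$, with arbitrary cells.
\end{proposition}

\begin{proof}
Given a profile, apply \eqref{e:count} with $G=|U-u_{\zeta,\nu}|+|V-1|$ and with $G=e_1^\infty(U,V)$. This shows that the pairs $(U,V)(\cdot/\eps_j)$ are admissible in \eqref{e:g} and that $g(\zeta,\nu)\le\Em(U,V)$.

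For the converse fix $\eta$. By Lemma~\ref{l:measure} there are $\eps_j\downarrow0$ and $(u_j,v_j)\to(u_{\zeta,\nu},1)$ in $L^2(Q^\nu)$ such that $e_j:=e^\infty_{\eps_j}(u_j,v_j)$ has integral at most $g(\zeta,\nu)+\eta$. Along a subsequence, $e_j\Lm^n$ converges weakly$^*$ to a finite measure on the open cube $Q^\nu$. We can therefore choose $1-\eta<s<s'<1$ so that the compact frame $S:=\overline{Q^\nu_{s'}}\setminus Q^\nu_s$ satisfies $\limsup_j\int_Se_j\diff x\le\eta$.

Take $\psi_1,\chi,\psi_2\in C^1_c(Q^\nu_{s'},[0,1])$ with $\psi_1=1$ on $Q_s^\nu$, $\chi=1$ on $\supp\psi_1$, and $\psi_2=1$ on $\supp\chi$. Put $\hat v_j:=v_j\wedge\lambda_{\eps_j}(\eta)$ and
\[
 u_j^*:=\chi u_j+(1-\chi)U^0_{\eps_j},\qquad v_j^*:=\big(\hat v_j\vee(1-\psi_2)\big)\wedge\big(V^0_{\eps_j}\vee\psi_1\big).
\]
On $Q_s^\nu$ this pair is $(u_j,\hat v_j)$, whose energy density is at most $e_j+\varsigma^2\eta$ for large $j$, by \eqref{e:cap}. Outside $Q^\nu_{s'}$ it is $(U^0_{\eps_j},V^0_{\eps_j})$.

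Consider the elastic term on $S$. Where $(1-\chi)\nabla U^0_{\eps_j}\ne0$ we have $\psi_1=V^0_{\eps_j}=0$, so $v^*_j=0$ and this term vanishes. At the other points $\nabla u_j^*=\chi\nabla u_j+(u_j-U^0_{\eps_j})\otimes\nabla\chi$, which is zero outside $\supp\chi$. On $\supp\chi$ we have $v_j^*\le\hat v_j$, so Lemma~\ref{l:cap} gives $\eps_jf^2(v_j^*)\le C(\eps_jf^2(v_j)\wedge\eta^{-1})$. Using \eqref{e:lattice} and \eqref{e:cap} for the remaining terms, we find that on $S$
\[
 e^\infty_{\eps_j}(u_j^*,v_j^*)\le Ce_j+\varsigma^2\eta+m_{\eps_j}(V^0_{\eps_j})+C'\big(|u_j-U^0_{\eps_j}|^2+\eps_j\big),
\]
with $C'$ independent of $j$. By \eqref{e:standard}, the integral of $m_{\eps_j}(V^0_{\eps_j})$ over $Q^\nu\setminus Q^\nu_s$ is at most $C\eta$ for large $j$. Hence
\[
 \limsup_{j\to\infty}\Fm^\infty_{\eps_j}(u_j^*,v_j^*;Q^\nu)\le g(\zeta,\nu)+C\eta.
\]
Fix one large $j$. The pair $(u_j^*,v_j^*)(\eps_j\,\cdot)$ agrees with $(U_1^0,V_1^0)$ near the boundary of $Q^\nu_{1/\eps_j}$, so it extends to a profile with this cell. By \eqref{e:scaling} its energy is $\Fm^\infty_{\eps_j}(u_j^*,v_j^*;Q^\nu)$. Since $\eta$ is arbitrary, the proof is complete.
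\end{proof}

\subsection{Symmetry and measurability of $g$}
The following lemma serves only to ensure that the surface integral in $\Fm_\varsigma$ is well defined.

\begin{lemma}
The function $g$ is Borel and satisfies $g(-\zeta,-\nu)=g(\zeta,\nu)$.
\end{lemma}

\begin{proof}
If $(U,V)$ is a profile for $(\zeta,\nu)$ with finite energy, then $(U-\zeta,V)$ is one for $(-\zeta,-\nu)$, which gives the symmetry. For $\Theta\in\R^{N\times N}$ and $O\in SO(n)$, the pair $(\Theta U(O\,\cdot),V(O\,\cdot))$ is a profile for $(\Theta\zeta,O^{\mathsf T}\nu)$. Its energy is continuous in $(\Theta,O)$ by dominated convergence. Thus $g$ is upper semicontinuous on $\{\zeta\neq0\}$, and it vanishes on $\{\zeta=0\}$.
\end{proof}

\section{Lower bound}\label{sec:lower}

Throughout this section $\eps_j\downarrow0$ and $(u_j,v_j)\to(u,v)$ in $L^1(\Omega,\R^{N+1})$, with $\liminf_j\Fm_{\eps_j}(u_j,v_j)<\infty$. We write $e_j:=e_{\eps_j}(u_j,v_j)$. Passing to a subsequence, we assume that the energies are finite and converge to their lower limit, that $(u_j,v_j)\to(u,v)$ a.e., and that $e_j\Lm^n$ converges weakly$^*$ in $\Omega$ to a measure $\mu$. Then
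\begin{equation}\label{e:mu}
 \mu(\Omega)\le\lim_{j\to\infty}\Fm_{\eps_j}(u_j,v_j),
\end{equation}
and $v=1$ a.e.\ because $\int_\Omega\omega(1-v_j)\diff x\to0$. We estimate $\mu$ on $J_u$ and on $C_u$, and then identify the domain of the limit.

We start with the surface part.

\begin{proposition}\label{p:surface}
If $u\in(GBV(\Omega))^N$, then $\int_{J_u\setminus J_u^\infty}g([u],\nu_u)\diff\Hm^{n-1}\le\mu(J_u)$.
\end{proposition}

\begin{proof}
Fix $\eta$ and choose $\tau>0$ such that $\varphi'(0)t\le(1+\eta)\varphi(t)$ for $t\le1/\tau$. Put $\hat v_j:=v_j\wedge\lambda_{\eps_j}(\tau)$. For large $j$, \eqref{e:cap} and the monotonicity of $\varphi$ give $\varphi'(0)\eps_jf^2(\hat v_j)\le(1+\eta)\varphi(\eps_jf^2(v_j))$. Since $\varphi$ is bounded, \eqref{e:Phi} and \eqref{e:cap} yield
\begin{equation}\label{e:compare}
 e^\infty_{\eps_j}(u_j,\hat v_j)\le(1+\eta)^2e_j+C_\eta.
\end{equation}
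Let $\vartheta$ be the density of $\mu$ in \eqref{e:density}. At $\Hm^{n-1}$-a.e.\ $x\in J_u\setminus J^\infty_u$, formula \eqref{e:density} holds and $u(x+r\,\cdot)-u^-(x)\to u_{\zeta,\nu}$ in measure on $Q^\nu$ as $r\to0$, where $\zeta:=[u](x)$ and $\nu:=\nu_u(x)$. For small $r$, \eqref{e:scaling} and \eqref{e:compare} give
\[
 \limsup_{j\to\infty}\Fm^\infty_{\eps_j/r}\big(u_j(x+r\,\cdot)-u^-(x),\,\hat v_j(x+r\,\cdot);Q^\nu\big)\le(1+\eta)^2r^{1-n}\mu\big(x+r\overline{Q^\nu}\big)+C_\eta r.
\]
Along a suitable diagonal sequence we have $r\to0$ and $\eps_j/r\downarrow0$, and the rescaled pairs converge in measure to $(u_{\zeta,\nu},1)$. Lemma~\ref{l:measure} then gives $g(\zeta,\nu)\le(1+\eta)^2\vartheta(x)$. We integrate and let $\eta\to0$.
\end{proof}

The bulk and the Cantor parts are treated together.

\begin{proposition}\label{p:diffuse}
If $u\in(GBV(\Omega))^N$, then $\Dm(u;\Omega)\le\mu(C_u)$.
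\end{proposition}

\begin{proof}
Fix $\eta$, and let $T$ and $\theta$ be given by Lemmas~\ref{l:trunc} and~\ref{l:theta}. For $y\in\R^N$ and $R>0$ put
\[
 w_j:=\theta(v_j)\,T_R(u_j-y),\qquad w:=T_R(u-y).
\]
Then $w_j\to w$ in $L^1$, and
\[
 \nabla w_j=\Theta_j\nabla u_j+T_R(u_j-y)\otimes\nabla(\theta(v_j)),\qquad\Theta_j:=\theta(v_j)\nabla T_R(u_j-y).
\]
By \eqref{e:theta1} the second term has norm at most $C_\eta Re_j$. Since $h^\qc$ is Lipschitz, we can fix $R$ so small, independently of $y$ and $j$, that
\[
 h^\qc(\nabla w_j)\le h(\Theta_j\nabla u_j)+\eta e_j.
\]
On $G_j:=\{\theta(v_j)=1,\ |u_j-y|<R\}$ the matrix $\Theta_j$ is the identity, so $h(\Theta_j\nabla u_j)\le(1+\eta)e_j$ by \eqref{e:theta2}. On the rest of $\{\theta(v_j)>0\}$, \eqref{e:trunc} and \eqref{e:theta2} give $h(\Theta_j\nabla u_j)\le(1+\eta)^2e_j+C_\eta$. On $\{\theta(v_j)=0\}$ we have $h(\Theta_j\nabla u_j)=h(0)$. In all cases
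\begin{equation}\label{e:key}
 h^\qc(\nabla w_j)\le(1+\eta)^3e_j+C_\eta\mathbf 1_{\Omega\setminus G_j}\qquad\text{a.e.\ in }\Omega.
\end{equation}
In particular $w\in BV(\Omega,\R^N)$, by \eqref{e:growth}.

Let $E_y:=\{x\in C_u:|\tilde u(x)-y|<R\}$. Almost every point of $E_y$ lies in $G_j$ for all large $j$. Hence \eqref{e:key} and Theorem~\ref{t:relax}(i) give, for every open $A\Subset\Omega$,
\[
 \Lambda_w(A)\le(1+\eta)^3\mu(\overline A)+C_\eta\Lm^n(A\setminus E_y).
\]
Letting $A$ shrink to a compact subset of $E_y$ and using inner regularity, we obtain $\Lambda_w(B)\le(1+\eta)^3\mu(B)$ for every Borel set $B\subset E_y$. For such $B$ the chain rule \eqref{e:chain} gives $\Lambda_w(B)=\Dm(u;B)$. Countably many sets $E_y$ cover $C_u$, on which $\Dm(u;\cdot)$ is concentrated. Making them disjoint and summing, we get $\Dm(u;\Omega)\le(1+\eta)^3\mu(C_u)$. We conclude by letting $\eta\to0$.
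\end{proof}

It remains to show that $u$ lies in the right space.

\begin{proposition}\label{p:domain}
We have $u\in(GBV(\Omega))^N$ and $\Hm^{n-1}(J_u^\infty)=0$.
\end{proposition}

\begin{proof}
Let $z$ be a component of $u$, and $z_j$ the corresponding component of $u_j$. Take $\theta$ from Lemma~\ref{l:theta} with $\eta=1/2$. If $\Psi\colon\R\to\mathbb C$ is bounded and Lipschitz, then $\theta(v_j)\Psi(z_j)\to\Psi(z)$ in $L^1$. By Lemma~\ref{l:theta} and \eqref{e:growth}, the gradients of these functions are bounded by a constant times $1+e_j$. Hence $\Psi(z)\in BV(\Omega,\mathbb C)$. Choosing for $\Psi$ the truncations gives $z\in GBV(\Omega)$.

Next choose $\Psi(s)=\exp(\mathrm its)$, $t\in\R$. By \cite[Theorem~3.77]{AFP}, $\exp(\mathrm itz)$ has one-sided traces, of modulus one, $\Hm^{n-1}$-a.e.\ on $J_u$. Let $a_r(x,t)$ be its mean over the half-ball $B_r^+:=\{y\in B_r(x):(y-x)\cdot\nu_u(x)>0\}$. By Fubini's theorem, for $\Hm^{n-1}$-a.e.\ $x\in J_u$ the limit $a(x,t):=\lim_{r\to0}a_r(x,t)$ exists and has modulus one for a.e.\ $t$.

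Suppose that $z^+(x)$ is infinite at such a point, so that $|z|\to\infty$ in measure on the rescaled half-balls. For $\psi\in L^1(\R)$, the Fourier transform $\hat\psi(s):=\int\psi(t)\exp(\mathrm its)\diff t$ is bounded and vanishes at infinity. Therefore
\[
 \int_\R\psi(t)a(x,t)\diff t=\lim_{r\to0}\frac1{\Lm^n(B_r^+)}\int_{B_r^+}\hat\psi(z)\diff y=0.
\]
Thus $a(x,\cdot)=0$ a.e., a contradiction. The same argument applies to $z^-$.
\end{proof}

\begin{theorem}\label{t:lower}
For every $(u,v)\in L^1(\Omega,\R^{N+1})$ we have $\Fm_\varsigma(u,v)\le\Gamma\text{-}\liminf_{\eps\to0}\Fm_\eps(u,v)$.
\end{theorem}

\begin{proof}
It suffices to consider sequences as at the beginning of this section. Since $C_u\cap J_u=\emptyset$, the three propositions give $\Fm_\varsigma(u,1)\le\mu(C_u)+\mu(J_u)\le\mu(\Omega)$. The claim follows from \eqref{e:mu}.
\end{proof}

\section{Upper bound}\label{sec:upper}

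We write $\Fm''(u):=\Gamma\text{-}\limsup_{\eps\to0}\Fm_\eps(u,1)$. Like every upper $\Gamma$-limit, $\Fm''$ is lower semicontinuous in $L^1$. We denote by $\alpha_{n-1}$ the measure of the unit ball of $\R^{n-1}$. We first construct recovery sequences for functions with finitely many planar jumps.

\begin{proposition}\label{p:recovery}
Let $B_i=B_{r_i}(x_i)\subset\Omega$ be finitely many disjoint open balls. Let $\chi_i\in C_c^1(B_i,[0,1])$, $\zeta_i\in\R^N$, $\nu_i\in\Sf^{n-1}$ and $w\in C^1(\overline\Omega,\R^N)$. Then the function $z:=w+\sum_i\chi_i\,u_{\zeta_i,\nu_i}(\cdot-x_i)$ satisfies
\[
 \Fm''(z)\le\int_\Omega h(\nabla z)\diff x+\sum_ig(\zeta_i,\nu_i)\,\alpha_{n-1}r_i^{n-1}.
\]
\end{proposition}

\begin{proof}
Fix $\eta$. In this proof $C'$ may depend on everything except $\eps$. Note that $\nabla z$ is bounded.

\medskip\noindent
\textbf{Step 1. The phase field in the bulk.}
By a step function we mean a function on $\R^n$ that takes finitely many values and is constant on each cube of some grid. Choose a step function $s\ge0$ with $\|s-\Phi(\nabla z)\|_{L^1(\Omega)}\le\eta$, and then a step function $\tau>0$ with $\varphi(1/\tau)s+\varsigma^2\tau/4\le\kappa(s)+\eta$. Let $\bar v_\eps$ be the mollification of $x\mapsto\lambda_\eps(\tau(x))$ at scale $\sqrt\eps$.

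By \eqref{e:lambda}, $\bar v_\eps\to1$ and $\sqrt\eps\,\nabla\bar v_\eps\to0$ uniformly. Since $\bar v_\eps\ge\min_x\lambda_\eps(\tau(x))$ and $\omega$ is nondecreasing, \eqref{e:lambda} also gives $m_\eps(\bar v_\eps)\le C'$. For a.e.\ $x$ we have $\bar v_\eps(x)=\lambda_\eps(\tau(x))$ once $\eps$ is small. By dominated convergence,
\begin{equation}\label{e:bulk}
\begin{split}
 \lim_{\eps\to0}\int_\Omega\big(\varphi(\eps f^2(\bar v_\eps))\Phi(\nabla z)+m_\eps(\bar v_\eps)\big)\diff x
 &=\int_\Omega\Big(\varphi\Big(\frac1\tau\Big)\Phi(\nabla z)+\frac{\varsigma^2}4\tau\Big)\diff x\\
 &\le\int_\Omega h(\nabla z)\diff x+C\eta,
\end{split}
\end{equation}
where the inequality holds because $\varphi$ is bounded and $\kappa$ is Lipschitz.

\medskip\noindent
\textbf{Step 2. Insertion of the profiles.}
By Proposition~\ref{p:profile} there are profiles $(U_i,V_i)$ for $(\zeta_i,\nu_i)$, with cells $P_i$ of side $L_i$, such that $\Em(U_i,V_i)\le g(\zeta_i,\nu_i)+\eta$. Take $\psi_i\in C^1_c(B_i,[0,1])$ with $\psi_i=1$ on $\supp\chi_i$, and define
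\[
 u_\eps:=w+\sum_i\chi_i\,U_i\Big(\frac{\cdot-x_i}\eps\Big),\qquad
 v_\eps:=\bar v_\eps\wedge\min_i\Big\{V_i\Big(\frac{\cdot-x_i}\eps\Big)\vee(1-\psi_i)\Big\}.
\]
Outside the slabs $\Sigma^i_\eps:=B_i\cap\{|(x-x_i)\cdot\nu_i|<\eps L_i/2\}$ this pair equals $(z,\bar v_\eps)$, so its energy there is controlled by \eqref{e:bulk}. By \eqref{e:count}, $(u_\eps,v_\eps)\to(z,1)$ in $L^1$.

Consider one slab, drop the index $i$, and put $y:=(x-x_i)/\eps$. There $\nabla u_\eps=\eps^{-1}\chi\nabla U(y)+\nabla w+U(y)\otimes\nabla\chi$, so \eqref{e:Phi} and \eqref{e:perturb} give
\[
 \Phi(\nabla u_\eps)\le(1+\eta)^2\eps^{-2}\chi^2\Phi_\infty(\nabla U(y))+C'(1+|U(y)|^2).
\]
On $\supp\chi$ we have $v_\eps=\bar v_\eps\wedge V(y)$. As $\bar v_\eps\ge t_0$ for small $\eps$, Lemma~\ref{l:cap} gives $f(v_\eps)\le f(V(y))$ there. Moreover $m_\eps(v_\eps)\le\eps^{-1}m_1(V)(y)+C'$ by \eqref{e:lattice}. Hence $e_\eps(u_\eps,v_\eps)\le\eps^{-1}G_\eps(y)$ in the slab, where
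\[
 G_\eps:=(1+\eta)^2\,\frac{\varphi(\eps f^2(V))}\eps\,\Phi_\infty(\nabla U)+m_1(V)+C'\eps(1+|U|^2).
\]
Since $\Em(U,V)<\infty$, we have $\nabla U=0$ a.e.\ on $\{V=1\}$. As $\varphi(t)\le Ct$, dominated convergence gives $\lim_{\eps\to0}L^{1-n}\int_PG_\eps\diff y\le(1+\eta)^2\Em(U,V)$. By \eqref{e:count},
\[
 \limsup_{\eps\to0}\int_{\Sigma_\eps^i}e_\eps(u_\eps,v_\eps)\diff x\le(1+\eta)^2\big(g(\zeta_i,\nu_i)+\eta\big)\alpha_{n-1}r_i^{n-1}.
\]
We sum over $i$, add \eqref{e:bulk}, and let $\eta\to0$.
\end{proof}

The general case follows by a covering argument and a truncation.

\begin{theorem}\label{t:upper}
For every $u\in L^1(\Omega,\R^N)$ we have $\Fm''(u)\le\Fm_\varsigma(u,1)$.
\end{theorem}

\begin{proof}
We may assume that $\Fm_\varsigma(u,1)<\infty$. Fix $\eta$.

\medskip\noindent
\textbf{Step 1. The case $u\in BV(\Omega,\R^N)$.}
Let $\pi:=g([u],\nu_u)\Hm^{n-1}\res J_u$, which is a finite measure. For $x\in J_u$ put $z_x:=u^-(x)+u_{[u](x),\nu_u(x)}(\cdot-x)$, so that $r^{-n}\int_{B_r(x)}|u-z_x|\diff y\to0$ as $r\to0$. Write $B:=B_r(x)$ and $S:=\overline B\setminus B_{(1-\eta)r}(x)$. By \eqref{e:density}, for $\Hm^{n-1}$-a.e.\ $x\in J_u$,
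\[
 \frac{|Du|(B)}{\alpha_{n-1}r^{n-1}}\to|[u](x)|>0,\qquad\frac{|Du|(S)}{|Du|(B)}\to1-(1-\eta)^{n-1}<n\eta,\qquad\frac{\pi(B)}{\alpha_{n-1}r^{n-1}}\to g([u](x),\nu_u(x)).
\]
For such $x$ and all sufficiently small $r<1$ we thus have $\overline B\subset\Omega$ and
\begin{gather}
 \Lm^n(B)+|Du|(S)+\frac1{\eta r}\int_B|u-z_x|\diff y\le n\eta|Du|(B),\label{e:good1}\\
 g([u](x),\nu_u(x))\,\alpha_{n-1}r^{n-1}\le\pi(B)+\eta|Du|(B).\label{e:good2}
\end{gather}
The Vitali--Besicovitch theorem \cite[Theorem~2.19]{AFP} provides finitely many such balls $B_i=B_{r_i}(x_i)$, with disjoint closures, for which $|Du|(J_u\setminus\bigcup_i\overline{B_i})\le\eta$. Let $S_i$ be the corresponding annuli. Take $\chi_i\in C_c^1(B_i,[0,1])$ with $\chi_i=1$ on $B_i\setminus S_i$ and $|\nabla\chi_i|\le2/(\eta r_i)$.

Let $w_j\to u$ be the sequence given by Theorem~\ref{t:relax}(ii). Applying part (i) to $\Omega\setminus K$, we see that
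\begin{equation}\label{e:closed}
 \limsup_{j\to\infty}\int_Kh(\nabla w_j)\diff x\le\Lambda_u(K)\qquad\text{for every relatively closed }K\subset\Omega.
\end{equation}
The functions
\[
 z^j:=w_j+\sum_i\chi_i(z_{x_i}-w_j)
\]
have the form required in Proposition~\ref{p:recovery}, with $\zeta_i=[u](x_i)$ and $\nu_i=\nu_u(x_i)$. Outside the balls $z^j=w_j$. In $B_i$ we have $\nabla z^j=(1-\chi_i)\nabla w_j+(z_{x_i}-w_j)\otimes\nabla\chi_i$, so by \eqref{e:growth}
\[
 h(\nabla z^j)\le C\Big(1+\mathbf 1_{S_i}h(\nabla w_j)+\frac{|w_j-z_{x_i}|}{\eta r_i}\Big).
\]
We integrate and use \eqref{e:closed}, the inclusion $\partial B_i\subset S_i$, the bound $\Lambda_u\le C(\Lm^n+|Du|)$, and \eqref{e:good1}. This gives
\begin{align*}
 \limsup_{j\to\infty}\int_\Omega h(\nabla z^j)\diff x
 &\le\Lambda_u\Big(\Omega\setminus\bigcup_i\overline{B_i}\Big)+C\sum_i\Big(\Lm^n(B_i)+\Lambda_u(S_i)+\frac1{\eta r_i}\int_{B_i}|u-z_{x_i}|\diff x\Big)\\
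 &\le\Dm(u;\Omega)+C\eta\big(1+|Du|(\Omega)\big).
\end{align*}
Now $z^j\to u_\eta:=u+\sum_i\chi_i(z_{x_i}-u)$ in $L^1$. Proposition~\ref{p:recovery}, \eqref{e:good2} and the lower semicontinuity of $\Fm''$ yield
\[
 \Fm''(u_\eta)\le\Fm_\varsigma(u,1)+C\eta\big(1+|Du|(\Omega)\big).
\]
By \eqref{e:good1}, $\|u_\eta-u\|_{L^1}\le n\eta|Du|(\Omega)$. Letting $\eta\to0$ proves the claim for $u\in BV(\Omega,\R^N)$.

\medskip\noindent
\textbf{Step 2. The case $u\in(GBV(\Omega))^N$.}
Since $\Fm_\varsigma(u,1)<\infty$, \eqref{e:growth} and Lemma~\ref{l:bounds} give
\[
 \int_\Omega|\nabla u|\diff x+|D^cu|(\Omega)+\int_{J_u\setminus J_u^\infty}(1\wedge|[u]|)\diff\Hm^{n-1}+\Hm^{n-1}(J_u^\infty)<\infty.
\]
Let $T$ be the map of Lemma~\ref{l:trunc}. By \eqref{e:chain}, $T_R(u)\in BV(\Omega,\R^N)$, and $T_R(u)\to u$ in $L^1$ as $R\to\infty$. By \eqref{e:chain} and \eqref{e:growth},
\[
 \Dm(T_R(u);\Omega)\le\Dm(u;\Omega)+C\int_{\{|u|\ge R\}}(1+|\nabla u|)\diff x+C|D^cu|(\{|\tilde u|\ge R\}),
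\]
and the last two terms vanish as $R\to\infty$. We bound the surface energy of $T_R(u)$ by \eqref{e:gtrunc} on $J_u\setminus J_u^\infty$ and by Lemma~\ref{l:bounds} on $J_u^\infty$. Applying Step~1 to $T_R(u)$, and letting first $R\to\infty$ and then $\eta\to0$, we obtain
\[
 \Fm''(u)\le\Dm(u;\Omega)+\int_{J_u\setminus J_u^\infty}g([u],\nu_u)\diff\Hm^{n-1}+C\Hm^{n-1}(J_u^\infty).
\]
In particular $\Fm''(u)<\infty$. Proposition~\ref{p:domain} therefore applies to $u$, and the last term is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:lower} is the $\Gamma$-$\liminf$ inequality. The $\Gamma$-$\limsup$ inequality is trivial unless $v=1$ a.e., and in that case it is Theorem~\ref{t:upper}.
\end{proof}

\end{document}
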